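\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Bcal}{\mathcal B}
\newcommand{\N}{\mathbb N}
\newcommand{\U}{\mathfrak U}
\newcommand{\dlog}{d_{\log}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\Prob}{\mathbb P}

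\title{The Exact Sufficient Density for Nonuniform Sampling of Positive Operator Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how dense a time set $T\subset[0,\infty)$ must be in order to
guarantee exact observability of every positive operator system whose
Gramian at the nonnegative integers has condition number at most
$\kappa>1$. Such a set necessarily contains $0$ and has at most linear
counting function. The relevant density $\dlog(T)$ counts separated
macroscopic groups of samples per unit of logarithmic time. Under the two
necessary conditions, we prove that
$\dlog(T)\geq1/(4\artanh\kappa^{-1/2})$ is sufficient, with equality
allowed, and we construct a counterexample of every smaller positive
density. The threshold is asymptotic to $\sqrt\kappa/4$, whereas optimally
placed weighted samples are known to need a density of order only
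$\log\kappa$. Letting $\kappa\to\infty$ turns Wu's Stein--Pick criterion
for universal time sets into the condition $\dlog(T)=\infty$. The constant
comes from a pointwise inequality for exponential sums with prescribed
zeros, which we deduce from the FKG inequality.
\end{abstract}

\section{Introduction}

In the theory of Beurling and Landau, one critical number separates the
densities that guarantee stable sampling of bandlimited functions from
those that exclude it \cite{Beurling,Landau}. In dynamical sampling the
unknown is an initial state, and the samples are taken along its evolution
\cite{ACMT}. Several results on thinning the sampling times are known for
Carleson frames with positive spectrum, which are single orbits of
diagonal operators. They cover arithmetic progressions \cite{CHPS}, sets
with a natural density \cite{KM}, and sets with bounded counts on unit
intervals \cite[Theorem~3.1]{Oussa}. Here one time set has to serve all
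positive systems at once, and its points may cluster arbitrarily.

Let $H,Y$ be separable complex Hilbert spaces, let $A\in\Bcal(H)$ be
positive, and let $C\in\Bcal(H,Y)$. We assume that
\begin{equation}\label{eq:integer}
a\|x\|^2\leq\sum_{n\geq0}\|CA^nx\|^2\leq b\|x\|^2,\qquad x\in H,
\end{equation}
where $0<a\leq b<\infty$ and $A^0=I$. The system is \emph{exactly
observable at} $T$ if $\sum_{t\in T}\|CA^tx\|^2\asymp\|x\|^2$. Let
$\U_\kappa$ consist of the locally finite sets $T\subset[0,\infty)$ at
which every system satisfying \eqref{eq:integer} with $b/a\leq\kappa$ is
exactly observable. The members of $\U=\bigcap_\kappa\U_\kappa$ are the
\emph{universal} time sets. Put $N_T(R)=\#(T\cap[0,R])$.

Wu \cite[Theorem~2.9]{Wu} characterized $\U$ by matrix inequalities on
Stein--Pick cones, which must hold for each pair $a,b$ uniformly over
spectral models of all finite sizes. The same paper shows that $0\in T$
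and $N_T(R)\asymp R$ are necessary, already for $a=b$. These conditions
are sufficient when $T$ has a subset of positive natural density, but a
set clustered along a geometric progression shows that they are not
sufficient in general. The paper closes by asking for a description of the
lower bound in terms of $T$ itself.

Call $T$ \emph{admissible} if it is locally finite, $0\in T$, and
$N_T(R)=O(R)$. Definition~\ref{def:density} attaches to such a set a
density $\dlog(T)\in[0,\infty]$. It is the supremum of the ratios $n/L$
such that every distant window $[R,\e^LR]$ contains $n$ groups of samples
whose cardinalities and mutual distances are at least a fixed multiple of
$R$. Our main result, contained in Theorems~\ref{thm:sufficient}
and~\ref{thm:sharp}, is that for all $\kappa>1$ and $0<d\leq\infty$,
\begin{equation}\label{eq:main}
\begin{gathered}
\text{every admissible $T$ with $\dlog(T)=d$ belongs to $\U_\kappa$}\\
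\Longleftrightarrow\qquad
d\geq d_*(\kappa):=\frac1{4\artanh\kappa^{-1/2}}.
\end{gathered}
\end{equation}
Equivalently, density $d$ guarantees the Stein--Pick inequalities for a
given pair $a<b$ precisely when $b/a\leq\coth^2\bigl(1/(4d)\bigr)$. In
contrast with Beurling's theorem, the critical density itself is
sufficient. As a limiting case, the universal sets are the admissible sets
with $\dlog(T)=\infty$ (Corollary~\ref{cor:universal}).

The closest earlier work at a fixed condition number is
\cite{WuWeighted}. There the times and their weights may be chosen freely,
and the infimum of the number of times needed per unit of $\log R$ is shown
to be asymptotic to $\pi^{-2}\log\kappa$ as $\kappa\to\infty$. A group of
samples in our setting plays the role of one weighted time. That result
describes the best configuration, while \eqref{eq:main} concerns all
configurations of a given density. Since $d_*(\kappa)\sim\sqrt\kappa/4$,
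the two questions have answers of different orders. For one fixed orbit,
Krishtal and Wu \cite{KW} construct critical designs by total positivity.
We also use positivity of exponential determinants, but our outputs may
have any dimension, so counting dimensions or sign changes does not give
the lower bound.

Three ideas enter the proof. First, a correlation inequality shows that a
certain sum of quadratic polynomials times squared exponential sums is
nonpositive on a prescribed interval (Proposition~\ref{prop:sign}).
Combined with the Lyapunov equation, this produces the constant $d_*$.
Second, neighboring terms of that sum cannot all be extremal when they
overlap. The resulting gain lets us reach equality in \eqref{eq:main}.
Third, the counterexamples alternate long runs of nearly extremal two
dimensional systems with blocks whose output vanishes to high order at
time zero. From \cite{Wu} we take the Bessel bound, the reduction to the
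spectrum near $1$, and the use of clusters and scaling limits.

Section~2 introduces the density. Section~3 contains the estimates for
exponential sums. Sections~4 and~5 prove the two directions of
\eqref{eq:main}, and Section~6 treats universal sets and orbit frames.

\section{Logarithmic density and scaling limits}

We record the results that we quote and relate the density to limits of
dilates of $T$, following Beurling's method of weak limits. Throughout,
$\N=\{0,1,2,\ldots\}$.

\begin{proposition}[Wu \cite{Wu}]\label{prop:wu}
Let $(A,C)$ satisfy \eqref{eq:integer}, put
$S=\sum_{n\geq0}A^nC^*CA^n$, and let $E_r$ be the spectral projection of
$A$ for $[r,1]$. Let $T\subset[0,\infty)$ be locally finite.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item We have $0\leq A\leq I$, $\ker(I-A)=\{0\}$, and $S-ASA=C^*C$.
\item If $N_T(R)=O(R)$, then
$\sum_{t\in T}\|CA^tx\|^2\lesssim\|x\|^2$ on $H$.
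\item If $0\in T$, $N_T(R)\asymp R$, and
$\sum_{t\in T}\|CA^tx\|^2\gtrsim\|x\|^2$ on $E_rH$ for some $0<r<1$,
then $(A,C)$ is exactly observable at $T$.
\item If $T\in\U$, then $0\in T$ and $N_T(R)\asymp R$.
\end{enumerate}
\end{proposition}

These are Lemma~2.1, Theorem~4.4, Lemma~4.8, and Theorem~3.1 of \cite{Wu}.

\begin{definition}\label{def:density}
Let $n\in\N$ and $L>0$. An admissible set $T$ is \emph{$(n,L)$-thick} if
there is $\delta>0$ with the following property: for all sufficiently
large $R$, the window $[R,\e^LR]$ contains $n$ closed intervals, at mutual
distances at least $\delta R$, each containing at least $\delta R$ points
of $T$. We set
\[
\dlog(T)=\sup\{n/L:\ T\text{ is }(n,L)\text{-thick}\}.
\]
\end{definition}

An admissible set has $\dlog(T)>0$ exactly when $N_T(R)\asymp R$. Indeed,
both conditions amount to $N_T(\e^LR)-N_T(R)\gtrsim R$ for some $L$ and
all large $R$.

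Let $T$ be admissible, choose $K_T$ with $N_T(u)\leq K_T(1+u)$ for
$u\geq0$, and put
\[
\nu_R=\frac1R\sum_{t\in T}\delta_{t/R}.
\]
Then $\nu_R([0,u])\leq K_T(u+1/R)$. Hence every sequence $R_i\to\infty$
has a subsequence along which $\nu_{R_i}$ converges vaguely on
$[0,\infty)$. Each limit $\nu$ is called a \emph{scaling limit} of $T$. It
satisfies $\nu([0,u])\leq K_Tu$, and the convergence extends to continuous
test functions with exponential decay.

\begin{lemma}\label{lem:limits}
Let $T$ be admissible.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $T$ is $(n,L)$-thick, then $\#(\supp\nu\cap[u,\e^Lu])\geq n$ for
every scaling limit $\nu$ and every $u>0$.
\item If $T$ is not $(n,L)$-thick, then $\#(\supp\nu\cap(1,\e^L))<n$ for
some scaling limit $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $\nu_{R_i}\to\nu$, take the intervals in the window starting
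at $uR_i$, and divide them by $R_i$. Along a subsequence they converge to
$n$ disjoint closed, possibly degenerate, subintervals of $[u,\e^Lu]$.
Each has $\nu$-measure at least $\delta u$.

For (ii), choose $R_i\geq i$ at which the defining property fails with
$\delta=1/i$, and pass to a scaling limit $\nu$. If $\supp\nu$ had $n$
points in $(1,\e^L)$, small disjoint closed neighborhoods of them would
have $\nu_{R_i}$-measures bounded below for large $i$. This contradicts
the choice of $R_i$.
\end{proof}

If $D$ is a positive definite matrix, the \emph{continuous Gramian} of
$(D,C)$ is $\int_0^\infty\e^{-tD}C^*C\e^{-tD}\dd t$. The next lemma
isolates the direct sum argument of \cite[Theorem~3.6]{Wu}.

\begin{lemma}\label{lem:transfer}
Let $T$ be admissible and $0<a<b$. Suppose that there are scaling limits
$\nu^{(i)}$, finite dimensional pairs $(D_i,C_i)$ whose continuous
Gramians have spectrum in $(a,b)$, and unit vectors $x_i$ such that
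\[
\int\|C_i\e^{-tD_i}x_i\|^2\dd\nu^{(i)}(t)\longrightarrow0.
\]
Then $T\notin\U_{b/a}$.
\end{lemma}

\begin{proof}
Consider the system $(\e^{-D_i/R},R^{-1/2}C_i)$. Its integer Gramian is a
Riemann sum for the continuous Gramian, so \eqref{eq:integer} holds for
large $R$. Its sampled energy at $x_i$ is
$\int\|C_i\e^{-tD_i}x_i\|^2\dd\nu_R(t)$. Taking $R$ far enough along the
sequence defining $\nu^{(i)}$, we make these energies tend to zero as
$i\to\infty$. The evolutions are contractions and the observation
operators have norm at most $\sqrt b$. Their direct sum therefore
satisfies \eqref{eq:integer} and has no lower bound at $T$.
\end{proof}

\section{Exponential sums with prescribed zeros}

This section is purely scalar. We prove a sign inequality for a family of
exponential sums and then compare each member of the family with a
probability density that is easy to estimate.

\subsection{A determinant estimate and a sign inequality}

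For $k\geq2$ and real $s_1<\cdots<s_k$, define a symmetric entire function
$F$ by
\begin{equation}\label{eq:F}
\det[\e^{-s_ih_j}]_{i,j=1}^k=F(h_1,\ldots,h_k)\prod_{i<j}(h_i-h_j).
\end{equation}
Up to normalization, $F$ is the Harish-Chandra--Itzykson--Zuber integral
\cite{HC,IZ}. We use the FKG inequality \cite{FKG} in the continuous form
of \cite{KR}: if a probability density $f$ on $\mathbb R^m$ satisfies
$f(t\vee t')f(t\wedge t')\geq f(t)f(t')$, then any two square integrable,
coordinatewise nondecreasing functions have nonnegative covariance. The
following lemma combines classical tools, and we claim no novelty for it.
Its lower bound for the mixed derivative is a form of the
log-supermodularity of totally positive minors; see \cite{KT}.

\begin{lemma}\label{lem:F}
On $\mathbb R^k$ we have $F>0$ and $s_1\leq-\partial_1\log F\leq s_k$.
Moreover,
\[
-\frac1{(h_1-h_2)^2}\leq\partial_1\partial_2\log F\leq0.
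\]
\end{lemma}

\begin{proof}
Write $|t|$ for the sum of the coordinates of $t$. In \eqref{eq:F}, take
the factor $\e^{-s_ih_k}$ out of row $i$, and then subtract row $i+1$ from
row $i$ for $i=1,\ldots,k-1$. The determinant becomes
\[
\prod_{j<k}(h_j-h_k)\int_{\prod_{i<k}[s_i,s_{i+1}]}
\e^{-h_k(|s|-|t|)}\det[\e^{-t_ih_j}]_{i,j=1}^{k-1}\dd t.
\]
By induction,
\[
F(h)=\int_{\mathcal G}
\exp\Bigl(-\sum_{r=1}^kh_r\bigl(|t^{(r)}|-|t^{(r-1)}|\bigr)\Bigr)\dd t.
\]
Here $t^{(k)}=s$, $|t^{(0)}|=0$, and $\mathcal G$ is the Gelfand--Tsetlin
polytope of arrays $(t^{(r)}_i)_{1\leq i\leq r<k}$ with
$t^{(r+1)}_i\leq t^{(r)}_i\leq t^{(r+1)}_{i+1}$. Thus $F>0$. Normalize the
integrand to a probability density. Then
\[
-\partial_1\log F=\mathbb E\,t^{(1)}_1\in[s_1,s_k],\qquad
\partial_1\partial_k\log F
=-\operatorname{Cov}\bigl(t^{(1)}_1,|t^{(k-1)}|\bigr).
\]
The polytope is closed under $\vee$ and $\wedge$, and the logarithm of the
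density is affine on it. By the FKG inequality the covariance is
nonnegative. Symmetry of $F$ gives $\partial_1\partial_2\log F\leq0$.

Fix $h'=(h_3,\ldots,h_k)$ and put $[u,v]=(u-v)F(u,v,h')$. After
cancellation of common factors, the three term Pl\"ucker relation for the
determinants \eqref{eq:F} reads
\[
[u,v][u',v']-[u,v'][u',v]=[u,u'][v,v'].
\]
Applying $\partial_{u'}\partial_{v'}$ at $u'=u$, $v'=v$ gives, for
$u\neq v$,
\[
[u,v]^2\,\partial_u\partial_v\log|[u,v]|=F(u,u,h')F(v,v,h')>0.
\]
Since $\partial_u\partial_v\log|u-v|=(u-v)^{-2}$, the lower bound follows.
\end{proof}

Fix $\ell>0$. In this section and the next, implied constants depend only
on $\ell$ unless we say otherwise. Take exponents $s_0>s_1>\cdots>s_n>0$
and nodes $0<\alpha_0<\cdots<\alpha_n$. We call $[\alpha_{j-1},\alpha_j]$
the $j$th \emph{cell}. Its \emph{length} and \emph{center} are
\[
\ell_j=\log(\alpha_j/\alpha_{j-1}),\qquad
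\gamma_j=\sqrt{\alpha_{j-1}\alpha_j},
\]
and we assume that $\ell/2\leq\ell_j\leq2\ell$. Let $F$ be the function of
$n+1$ variables associated with these exponents, arranged increasingly.
Put $F_j=F\bigl(0,(\alpha_i)_{i\neq j}\bigr)$ and
$\omega(h)=h\prod_{i=0}^n(h-\alpha_i)$. For $1\leq j\leq n$, define
\begin{equation}\label{eq:y}
g_j(h)=\frac{F\bigl(h,0,(\alpha_i)_{i\neq j-1,j}\bigr)}{F_{j-1}F_j},
\qquad
y_j(h)=\frac{\omega(h)g_j(h)}{(h-\alpha_{j-1})(h-\alpha_j)}.
\end{equation}
By \eqref{eq:F}, $y_j$ is a real linear combination of
$\e^{-s_0h},\ldots,\e^{-s_nh}$. Its real zeros are $0$ and the nodes other
than $\alpha_{j-1},\alpha_j$.

\begin{proposition}\label{prop:sign}
For $1\leq j<n$, the quotient $g_{j+1}/g_j$ is nondecreasing and equals
$1$ at $\alpha_j$. The function
\[
\Psi(h)=\sum_{j=1}^n(\alpha_j-\alpha_{j-1})
(h-\alpha_{j-1})(h-\alpha_j)\,y_j(h)^2
\]
satisfies
\[
\Psi(h)\leq
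\begin{cases}
\alpha_1^3\,y_1(h)^2,&0\leq h\leq\alpha_0,\\
0,&\alpha_0\leq h\leq\alpha_n,\\
h^3y_n(h)^2,&h\geq\alpha_n.
\end{cases}
\]
\end{proposition}

\begin{proof}
Both $g_j(\alpha_j)$ and $g_{j+1}(\alpha_j)$ equal $1/F_j$. The numerator
of $g_{j+1}$ arises from that of $g_j$ when the argument $\alpha_{j+1}$ is
lowered to $\alpha_{j-1}$. By Lemma~\ref{lem:F}, this does not decrease
$\partial_1\log F$, which proves the first assertion.

It follows that $\max_jg_j$ equals $g_m$ on the $m$th cell, $g_1$ to the
left of $\alpha_0$, and $g_n$ to the right of $\alpha_n$. Away from the
nodes,
\[
\Psi=\omega^2\sum_{j=1}^n
\Bigl(\frac1{h-\alpha_j}-\frac1{h-\alpha_{j-1}}\Bigr)g_j^2.
\]
The $j$th bracket is negative only in the $j$th cell, where $g_j$ is
maximal. We may therefore replace every $g_j$ by the maximum and
telescope:
\[
\Psi\leq\omega^2\,\bigl(\max_jg_j\bigr)^2
\Bigl(\frac1{h-\alpha_n}-\frac1{h-\alpha_0}\Bigr).
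\]
The right side is nonpositive between $\alpha_0$ and $\alpha_n$. It is at
most $(\alpha_0-h)(\alpha_1-h)^2y_1^2$ for $h<\alpha_0$, and at most
$(h-\alpha_n)(h-\alpha_{n-1})^2y_n^2$ for $h>\alpha_n$.
\end{proof}

\subsection{Comparison with convolutions of exponentials}

Let $Z_j$ be the sum of independent exponential random variables with
rates $s_0,\ldots,s_j$, and let $Y_j$ be its density. As a convolution of
log-concave functions, $Y_j$ is log-concave. On $[0,\infty)$ it is, up to
a factor, the only linear combination of $\e^{-s_0h},\ldots,\e^{-s_jh}$
with a zero of order $j$ at the origin. It depends neither on $n$ nor on
the nodes.

\begin{lemma}\label{lem:compare}
Put $\gamma_0=\alpha_0$ and $\gamma_{n+1}=\infty$. For $1\leq j\leq n$,
the oscillation of $\log(|y_j|/Y_j)$ on $(\gamma_{j-1},\gamma_{j+1})$ is
$O(1)$. For $1\leq j<n$, the oscillations of $\log(g_{j+1}/g_j)$ and
$\log(Y_{j+1}/Y_j)$ on $[\gamma_j,\gamma_{j+1}]$ differ by $O(1)$.
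\end{lemma}

\begin{proof}
For $\beta\in\mathbb R^n$ let $y_\beta(h)=F(h,\beta)\prod_i(h-\beta_i)$.
Lemma~\ref{lem:F} gives
\[
0\leq\frac{\partial}{\partial\beta_i}\frac{y_\beta'(h)}{y_\beta(h)}
\leq\frac1{(h-\beta_i)^2}.
\]
Start with the zeros of $y_j$. Move $\alpha_0,\ldots,\alpha_{j-2}$ to $0$,
and then move $\alpha_n,\ldots,\alpha_{j+1}$ to $+\infty$, one at a time.
When a zero tends to $+\infty$, expansion of \eqref{eq:F} along its column
shows that a multiple of $y_\beta$ converges, locally uniformly on
$\mathbb C$, to the analogous function without that zero and without the
smallest exponent. The process thus ends with a multiple of $Y_j$. Hence,
for $\gamma_{j-1}<h<\gamma_{j+1}$,
\[
\Bigl|\frac{y_j'}{y_j}-\frac{Y_j'}{Y_j}\Bigr|
\leq\sum_{i\leq j-2}\Bigl(\frac1{h-\alpha_i}-\frac1h\Bigr)
+\sum_{i\geq j+1}\frac1{\alpha_i-h}.
\]
The integral of the right side over this interval is at most
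\[
-\sum_{i\leq j-2}\log(1-\alpha_i/\gamma_{j-1})
-\sum_{i\geq j+1}\log(1-\gamma_{j+1}/\alpha_i)=O(1).
\]
The second assertion follows from
$g_{j+1}/g_j=(h-\alpha_{j+1})y_{j+1}/((h-\alpha_{j-1})y_j)$.
\end{proof}

\begin{lemma}\label{lem:Y}
Let $h>0$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $j<n$, $\sigma\geq s_j$, and
$\sum_{i:\,s_i>\sigma}s_i^{-1}\leq h/2$, then for $h'>h$ the oscillation
of $\log(Y_{j+1}/Y_j)$ on $[h,h']$ is at most $2\sigma h'+\log(2h'/h)$.
\item If $m\in\N$ and $\sum_{i\leq j-m}s_i^{-1}\leq h/8$, then
$hY_j'(h)/Y_j(h)\leq3m+2$.
\item If $M\geq0$ and $\sum_{i\leq j}s_i^{-1}\leq\e^{-M/2}h/4$, then
$hY_j'(h)/Y_j(h)\leq-M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $m\geq1$ be the number of $i\leq j$ with $s_i\leq\sigma$, and
let $Z$ be the sum of the variables with rates larger than $\sigma$. A
convolution of $m$ exponentials with rates in $(0,\sigma]$ lies between
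$c\e^{-\sigma v}v^{m-1}$ and $cv^{m-1}$ for some $c>0$. Put
$M_k(v)=\mathbb E[(v-Z)^k;Z<v]$. For suitable constants $c_1,c_2>0$, both
$c_1Y_j/M_{m-1}$ and $c_2Y_{j+1}/M_m$ therefore take values in
$[\e^{-\sigma h'},1]$ on $[h,h']$. On that interval, log-convexity of
moments and $\mathbb EZ\leq h/2$ give
\[
h/2\leq M_1\leq M_1/M_0\leq M_m/M_{m-1}\leq h',
\]
and (i) follows.

Let $\lambda=hY_j'(h)/Y_j(h)$. By log-concavity,
$Y_j(v+h/2)\geq\e^{\lambda/2}Y_j(v)$ for $0<v<h/2$. Hence
\[
\e^{\lambda/2}\leq\frac{\Prob(h/2<Z_j\leq h)}{\Prob(Z_j\leq h/2)}.
\]
Under the hypothesis of (iii), Markov's inequality gives
$\Prob(Z_j>h/2)\leq\e^{-M/2}/2$, so $\lambda\leq-M$.

For (ii), write $Z_j=Z+Z'$, where $Z$ contains the terms with
$i\leq j-m$. Then $\Prob(Z\leq h/4)\geq1/2$. The joint density of the at
most $m$ terms of $Z'$ decreases along rays, so
$\Prob(Z'\leq h/4)\geq4^{-m}\Prob(Z'\leq h)\geq4^{-m}\Prob(Z_j\leq h)$.
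Thus $\e^{\lambda/2}\leq2\cdot4^m$.
\end{proof}

\section{Preservation at and above the critical density}

We first work in continuous time and return to the integer Gramian in the
last step. Fix $\kappa>1$ and set
\[
\tau=\kappa^{-1/2},\qquad \ell=4\artanh\tau=1/d_*(\kappa).
\]
A \emph{$\kappa$-pair} $(D,C)$ consists of a bounded, positive, injective
operator $D$ and a bounded operator $C$ such that
\begin{equation}\label{eq:lyap}
DS+SD=C^*C\qquad\text{for some $S$ with }\tau^2I\leq S\leq I.
\end{equation}
If $(D,C)$ is a $\kappa$-pair, so is $(RD,R^{1/2}C)$ for every $R>0$. We
write $\mu_x$ for the scalar spectral measure of $D$ at $x$.

\subsection{Lyapunov estimates for one cell and for three cells}

Let $(D,C)$ be a $\kappa$-pair and $x\in H$. With the notation of
Section~3, put
\[
z_j=y_j(D)x,\qquad z_j^\pm=(D\pm\gamma_j)z_j,\qquad
\Delta_j=\langle(S-\tau^2)z_j^+,z_j^+\rangle
+\langle(I-S)z_j^-,z_j^-\rangle.
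\]
Then $\Delta_j\geq0$, and both $\|z_j^-\|$ and $\gamma_j\|z_j\|$ are at
most $\|z_j^+\|$. Equation \eqref{eq:lyap} gives the Cayley transform
identity
\[
\langle Sz_j^+,z_j^+\rangle-\langle Sz_j^-,z_j^-\rangle
=2\gamma_j\|Cz_j\|^2,
\]
a close relative of the Hautus test of Russell and Weiss \cite{RW}. If
$\tau_j=\tanh(\ell_j/4)$, then
\[
(1-\tau_j^2)(h-\alpha_{j-1})(h-\alpha_j)
=(h-\gamma_j)^2-\tau_j^2(h+\gamma_j)^2.
\]
Let $I_j$ be the integral of the $j$th term of $\Psi$ against $\mu_x$. The
last two identities yield
\begin{equation}\label{eq:cell}
I_j=w_j\Bigl(\Delta_j+(\tau^2-\tau_j^2)\|z_j^+\|^2
-2\gamma_j\|Cz_j\|^2\Bigr),\qquad
w_j=\frac{\alpha_j-\alpha_{j-1}}{1-\tau_j^2}\asymp\gamma_j.
\end{equation}

\begin{remark}
The constant $\ell$ is already visible in the following rule of signs.
Suppose that the spectrum of $D$ lies in $[\alpha,\beta]$, where
$0<\alpha<\beta$. If $x\neq0$, then $t\mapsto C\e^{-tD}x$ has at most
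$\ell^{-1}\log(\beta/\alpha)$ positive zeros. Indeed, omit the argument
$0$ of $F$ and the factor $h$ of $\omega$ in \eqref{eq:y}. The construction
then uses $n$ exponents, and the proof that $\Psi\leq0$ on
$[\alpha_0,\alpha_n]$ is unchanged. Neither that proof nor the identity in
\eqref{eq:cell} restricts the cell lengths. Take
$n>\ell^{-1}\log(\beta/\alpha)$ zeros as exponents and divide
$[\alpha,\beta]$ into $n$ cells of equal length. Then $Cz_j=0$ and
$\tau_j<\tau$, so \eqref{eq:cell} forces every $z_j$ to vanish. The $y_j$
have no common zero, and hence $x=0$.
\end{remark}

By \eqref{eq:cell}, a cell of length at most $\ell$ contributes a
nonnegative amount, up to an observed term. To reach the critical density
we need groups of cells whose average length exceeds $\ell$.

\begin{lemma}\label{lem:triple}
There is $c_0\in(0,\ell/4]$, depending only on $\ell$, with the following
property. Let $1<m<n$ and $K\geq1$, and suppose that
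$g_m(\gamma_m)\leq Kg_{m\pm1}(\gamma_m)$ for both signs. If
\[
(\ell_{m-1},\ell_m,\ell_{m+1})=(\ell-\eta,\ \ell+3\eta,\ \ell-\eta),
\qquad 0<\eta\leq c_0K^{-2},
\]
then
\[
-(I_{m-1}+I_m+I_{m+1})\lesssim\sum_{|j-m|\leq1}\gamma_j^2\|Cz_j\|^2.
\]
\end{lemma}

\begin{proof}
With all sums taken over $|j-m|\leq1$, put
\[
\Delta=\sum\Delta_j,\qquad \Pi=\sum\|z_j^+\|^2,\qquad
\Omega=\sum\gamma_j\|Cz_j\|^2,\qquad \mathcal E=\sqrt{\Delta\Pi}.
\]
The vectors $e_j=(S-\tau^2)z_j^+$ and $f_j=(I-S)z_j^-$ satisfy
$\|e_j\|^2+\|f_j\|^2\leq\Delta_j$.

Let $j\in\{m-1,m\}$ and $\rho_k=\int h^ky_jy_{j+1}\dd\mu_x$ for
$k=0,1,2$. We have
\[
(1-\tau^2)\langle z_j^+,z_{j+1}^-\rangle
=\langle e_j,z_{j+1}^-\rangle+\langle z_j^+,f_{j+1}\rangle
=O(\mathcal E),
\]
and the same holds with $j$ and $j+1$ interchanged. The two inner products
are
$\rho_2\mp(\gamma_{j+1}-\gamma_j)\rho_1-\gamma_j\gamma_{j+1}\rho_0$.
Therefore $\gamma_m\rho_1$ and $\rho_2-\gamma_j\gamma_{j+1}\rho_0$ are
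$O(\mathcal E)$. Next,
\[
2SDz_j=S(z_j^++z_j^-)=(1+\tau^2)Dz_j-(1-\tau^2)\gamma_jz_j+e_j-f_j.
\]
Using this for $j$ and $j+1$ in \eqref{eq:lyap}, we obtain
\[
2\langle Cz_j,Cz_{j+1}\rangle
=2(1+\tau^2)\rho_1-(1-\tau^2)(\gamma_j+\gamma_{j+1})\rho_0
+O(\mathcal E/\gamma_m).
\]
Thus $\gamma_m^{2-k}|\rho_k|\lesssim\mathcal E+\Omega$ for $k=0,1,2$. In
particular, the nonnegative function
\[
\Phi_j=(h-\alpha_{j-1})(h-\alpha_{j+1})y_jy_{j+1}
=\frac{\omega^2g_jg_{j+1}}{(h-\alpha_j)^2}
\]
satisfies $\int\Phi_j\dd\mu_x\lesssim\mathcal E+\Omega$.

For $h\geq\gamma_m$ we have $g_m\leq Kg_{m+1}$ by
Proposition~\ref{prop:sign}, and $h+\gamma_m\lesssim h-\alpha_{m-1}$.
Hence $(h+\gamma_m)^2y_m^2\lesssim K\Phi_m$ there. For
$0\leq h\leq\gamma_m$ we have $g_m\leq Kg_{m-1}$ and
$h+\gamma_m\lesssim\alpha_m-h$, so
$(h+\gamma_m)^2y_m^2\lesssim K\Phi_{m-1}$. Integration gives
\begin{equation}\label{eq:overlap}
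\|z_m^+\|^2\lesssim K(\mathcal E+\Omega).
\end{equation}

Finally, $\tau^2-\tau_{m\pm1}^2\asymp\eta$ and
$\tau_m^2-\tau^2\asymp\eta$. By \eqref{eq:cell}, there are $c,c'>0$
depending only on $\ell$ such that
\[
\gamma_m^{-1}\sum I_j\geq
c(\Delta+\eta\Pi)-c'\eta\|z_m^+\|^2-c'\Omega.
\]
Here $\Delta+\eta\Pi\geq2\sqrt\eta\,\mathcal E$, while
$\eta K\leq\sqrt{c_0\eta}$. By \eqref{eq:overlap}, the right side is at
least $-O(\Omega)$ once $c_0$ is small enough.
\end{proof}

\subsection{A local spectral estimate}

We now bound the spectral mass of $J=[\e^{-\ell/8},\e^{\ell/8}]$ by
finitely many observations at times in $(0,1]$. The nodes are adapted to
the times.

\begin{proposition}\label{prop:local}
Let $B:(0,\infty)\to(0,\infty)$ and $\varepsilon>0$. There is $N$, and for
each $\delta>0$ there is $K_\delta$, with the following property. Suppose
that $1\geq s_0>\cdots>s_N>0$ have mutual distances at least $\delta$ and
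that, with $s_{-1}=1$,
\begin{equation}\label{eq:times}
\log(s_i/s_j)\leq(\ell+\theta)(j-i)+B(\theta),
\qquad -1\leq i<j\leq N,\quad\theta>0.
\end{equation}
Then every $\kappa$-pair and every $x\in H$ satisfy
\[
\mu_x(J)\leq\varepsilon\int\min\{h,h^{-1}\}\dd\mu_x(h)
+K_\delta\sum_{j=0}^N\|C\e^{-s_jD}x\|^2.
\]
\end{proposition}

\begin{proof}
We shall choose first a large integer $r\geq2$ and then a large
$N\in r+3\N$. In Steps 1--3, $O_r(1)$ denotes a quantity bounded in terms
of $\ell$, $B$, and $r$.

\emph{Step 1: the nodes.} Give the first $r$ cells length $\ell/2$, and
place them so that $\gamma_r=1$. Then $J$ is the middle half of the $r$th
cell in logarithmic scale. Let $\mathcal P=\{r,r+3,\ldots,N-3\}$. Suppose
that $p\in\mathcal P$ and that $\alpha_p$ has been defined. Put
\[
V_p(X)=\sum_{i\leq p:\ \alpha_ps_i>X}\frac1{\alpha_ps_i},
\]
and let $X_p$ be the least integer $X\geq1$ such that $\alpha_ps_p\leq X$
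and $V_p(X)\leq1/2$.

Apply Lemma~\ref{lem:Y}(i) with $j=p+1,p+2$, $\sigma=X_p/\alpha_p$,
$h=\alpha_p$, and $h'=\e^{6\ell}\alpha_p$. Together with
Lemma~\ref{lem:compare} and $g_j(\alpha_j)=g_{j+1}(\alpha_j)$, it shows
that the hypothesis on $g_m$ in Lemma~\ref{lem:triple} holds for $m=p+2$
with $K=\e^{c_1X_p}$, where $c_1>0$ depends only on $\ell$. This is true
for every $n\geq p+3$ and for all choices of the remaining lengths in
$[\ell/2,2\ell]$. Set $\eta(X)=c_0\e^{-2c_1X}$, and give the next three
cells the lengths
\[
\ell-\eta(X_p),\qquad\ell+3\eta(X_p),\qquad\ell-\eta(X_p).
\]
This defines $\alpha_0,\ldots,\alpha_N$.

Put $\xi_j=\log(\alpha_js_j)$. Each complete triple has total length
$3\ell+\eta(X_p)$. Hence \eqref{eq:times} gives $\xi_0\geq-O_r(1)$ and
\begin{equation}\label{eq:drift}
\xi_j-\xi_i\geq\sum_{p\in\mathcal P\cap[i,j]}\eta(X_p)
-\theta(j-i)-B(\theta)-O_r(1),\qquad 0\leq i\leq j\leq N.
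\end{equation}
With $c_2=(1-\e^{-\ell/2})^{-1}$, geometric growth of the nodes gives, for
every $i$ and $X$,
\begin{equation}\label{eq:geometric}
\sum_{p:\ \alpha_ps_i>X}\frac1{\alpha_ps_i}\leq\frac{c_2}X.
\end{equation}

\emph{Step 2: a lower bound for $\xi_j$.} We claim that
$W=\max\{0,-\min_j\xi_j\}$ is $O_r(1)$. Suppose that $W=-\xi_j>0$, and let
$i\geq0$ be the least index such that $\xi_k\leq0$ for $i<k\leq j$. Then
$i=0$ or $\xi_i>0$, so $\xi_i\geq-O_r(1)$.

Let $X^\circ=\lceil24c_2\rceil$ and $p\in\mathcal P\cap(i,j]$. Then
$\alpha_ps_p\leq1\leq X^\circ$. Since $s_k^{-1}\leq\e^W\alpha_k$, the
indices $k\leq i$ contribute at most $c_2\e^W\alpha_i/\alpha_p$ to
$V_p(X^\circ)$. This exceeds $1/4$ for at most $2W/\ell+O(1)$ values of
$p$. By \eqref{eq:geometric}, the contribution of the indices $i<k\leq j$
exceeds $1/4$ for at most $4c_2(j-i)/X^\circ\leq(j-i)/6$ values of $p$.
There are at least $(j-i)/3-O_r(1)$ values of $p$ in all. Therefore
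$X_p\leq X^\circ$ for at least
\[
(j-i)/6-2W/\ell-O_r(1)
\]
of them. Use \eqref{eq:drift} with $\theta=\eta(X^\circ)/6$. Since
$\eta(X^\circ)\leq\ell/4$, it gives $-W\geq-W/2-O_r(1)$, which proves the
claim.

Consequently $\sum_{i\leq j-m}s_i^{-1}\leq\alpha_{j-1}/8$ for some
$m=O_r(1)$ and all $j\geq1$. Lemma~\ref{lem:Y}(ii) yields
\begin{equation}\label{eq:growth}
Y_j(\alpha_j)/Y_j(v)\leq O_r(1),\qquad\alpha_{j-1}\leq v\leq\alpha_j.
\end{equation}

\emph{Step 3: decay on many cells.} Let $M\geq1$ and
$\vartheta=\e^{-2\ell-M/2}/4$. Call $p\in\mathcal P\setminus\{r\}$
\emph{good} if $\sum_{i\leq p}s_i^{-1}\leq\vartheta\alpha_p$. For good $p$,
Lemma~\ref{lem:Y}(iii) and log-concavity give
\begin{equation}\label{eq:decay}
Y_p'(h)/Y_p(h)\leq-M/\alpha_{p-1},\qquad h\geq\alpha_{p-1}.
\end{equation}
In particular, $Y_p(\alpha_p)/Y_p(\alpha_{p-1})\leq\e^{-M\ell/2}$.

Fix an integer $X\geq12c_2/\vartheta$. By \eqref{eq:geometric}, at most
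$N/12$ values of $p$ have $V_p(X)>\vartheta$. If some $p$ has $X_p\leq X$,
apply \eqref{eq:drift} with $i=0$, with $j$ the largest such $p$, and with
$\theta=\eta(X)/24$. Since $\xi_j\leq\log X$, the number of these $p$ is at
most $N/24$ plus a constant depending only on $\ell,B,r,X$. Every
remaining $p$ has $V_p(X)\leq\vartheta\leq1/2$ and $X_p>X$, and hence
$\alpha_ps_p>X$. The sum $V_p(X)$ then contains all indices $i\leq p$, so
$p$ is good unless $p=r$. For large $N$ there are therefore at least $N/6$
good indices.

Let $n$ be the largest good index. From now on, $y_j$ and $\Psi$ are formed
from $s_0,\ldots,s_n$ and $\alpha_0,\ldots,\alpha_n$. Put
$y_*=\min_J|y_r|>0$. By \eqref{eq:y} and
$g_j(\alpha_j)=g_{j+1}(\alpha_j)$, we have
$|y_{j+1}(\alpha_j)|\asymp|y_j(\alpha_j)|$. Starting from a point of $J$
where $y_*$ is attained, apply Lemma~\ref{lem:compare} on the cells
$r,\ldots,n$ in turn. Using \eqref{eq:growth}, \eqref{eq:decay}, and
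$\alpha_n\leq\e^{2\ell N}$, we find
\[
\alpha_n^2|y_n(\alpha_n)|\leq\exp\bigl(c_3N-M\ell N/12\bigr)\,y_*,
\]
where $c_3=O_r(1)$ does not depend on $M$ or $N$. Fix $M\geq1$ with
$M\ell/12\geq c_3+1$. Then $\alpha_n^2|y_n(\alpha_n)|\leq\e^{-N}y_*$ for
all $N$ beyond a bound depending only on $\ell,B,r$.

\emph{Step 4: the two tails.} For $h\geq\alpha_n$, Lemma~\ref{lem:compare}
and \eqref{eq:decay} give
$|y_n(h)|\lesssim|y_n(\alpha_n)|\e^{-h/\alpha_n}$. By
Proposition~\ref{prop:sign},
\[
\Psi(h)\leq h^3y_n(h)^2\lesssim\e^{-2N}y_*^2\,h^{-1}.
\]

Now let $0\leq h\leq\alpha_0$ and $v\in J$. Since $s_0\leq1$,
Lemma~\ref{lem:F} gives $g_1(h)\leq\e^vg_1(v)$. Every node is at
logarithmic distance at least $\ell/8$ from $v$, so
\[
\frac{|y_1(h)|}{|y_1(v)|}
\leq\frac hv\,\e^v\prod_{i\geq2}\frac{\alpha_i}{|\alpha_i-v|}
\leq\frac hv\,\e^v\prod_{i\geq2}
\bigl(1-\e^{-|\log(\alpha_i/v)|}\bigr)^{-1}\lesssim h.
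\]
Also $|y_1(v)|\lesssim|y_r(v)|$, because $g_1(v)\leq g_r(v)$. Thus
$\Psi(h)\lesssim\alpha_1^3y_*^2\,h$. Since $\Psi\leq0$ on
$[\alpha_0,\alpha_n]$, we conclude that
\begin{equation}\label{eq:upperPsi}
\sum_{j=1}^nI_j=\int\Psi\dd\mu_x
\lesssim(\alpha_1^3+\e^{-2N})\,y_*^2\int\min\{h,h^{-1}\}\dd\mu_x.
\end{equation}

\emph{Step 5: conclusion.} Apply \eqref{eq:cell} to the first $r$ cells,
and Lemma~\ref{lem:triple} to the triples that make up the cells
$r+1,\ldots,n$. Since $\tau^2-\tau_r^2\asymp1$ and $\gamma_r=1$,
\[
y_*^2\,\mu_x(J)\leq\|z_r^+\|^2
\lesssim\max\Bigl\{0,\sum_{j=1}^nI_j\Bigr\}
+\sum_{j=1}^n\gamma_j^2\|Cz_j\|^2.
\]
Insert \eqref{eq:upperPsi} and divide by $y_*^2$. The implied constants
depend only on $\ell$, and $\alpha_1\to0$ as $r\to\infty$. Choosing first
$r$ and then $N$, we make the coefficient of the integral at most
$\varepsilon$.

Each $Cz_j$ is a linear combination of the vectors $C\e^{-s_iD}x$. For
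fixed $\delta$ and $n\leq N$, the exponents and nodes range over a subset
of a compact set on which these coefficients and $1/y_*$ are continuous.
This gives $K_\delta$.
\end{proof}

\subsection{The density criterion}

\begin{theorem}\label{thm:sufficient}
Let $\kappa>1$, and let $T\subset[0,\infty)$ be locally finite, with
$0\in T$ and $N_T(R)=O(R)$. If
\[
\dlog(T)\geq\frac1{4\artanh\kappa^{-1/2}},
\]
then $T\in\U_\kappa$.
\end{theorem}

\begin{proof}
For each $\theta>0$, the set $T$ is $(n_\theta,L_\theta)$-thick for some
pair with $L_\theta<(\ell+\theta)n_\theta$. Put
$B(\theta)=(\ell+\theta)n_\theta+3$ and $\varepsilon=(1-\e^{-\ell/4})/4$.
Take $N$ from Proposition~\ref{prop:local}, and put
$L=(\ell+1)(N+1)+B(1)$. We claim that there is $K$ such that, for all large
$R$, every $\kappa$-pair and every $x$ satisfy
\begin{equation}\label{eq:scaleR}
\mu_x(J/R)\leq\varepsilon\int\min\{Rh,(Rh)^{-1}\}\dd\mu_x(h)
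+K\sum_{t\in T\cap[\e^{-L}R,R]}\|C\e^{-tD}x\|^2.
\end{equation}

Otherwise, for each $k\geq1$, inequality \eqref{eq:scaleR} with $K=k$ fails
for some $R_k\geq k$, some pair, and some vector. We may assume that
$\nu_{R_k}\to\nu$. Let $\Lambda=\{u\in\mathbb R:\e^{-u}\in\supp\nu\}$. By
Lemma~\ref{lem:limits}(i), every open interval of length
$(\ell+\theta)(m+n_\theta)$ contains at least $m$ points of $\Lambda$.
Hence the numbers
\[
v_j=\inf\{v\geq1:\#(\Lambda\cap[1,v])\geq j+1\},\qquad j\geq-1,
\]
satisfy $v_j-v_i\leq(\ell+\theta)(j-i+n_\theta)$ for $i<j$. For
$j=0,\ldots,N$ in turn, pick a new point of $\Lambda\cap[1,v_j+1)$. After
sorting, we have points $u_0<\cdots<u_N$ of $\Lambda$ with
$v_j\leq u_j<v_j+1$. Let $U_j$ be disjoint closed intervals centered at
$u_j$, of positive length at most $1$. Every choice of $s_j$ with
$-\log s_j\in U_j$ lies in $[\e^{-L},1]$, satisfies \eqref{eq:times}, and
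is $\delta$-separated for one fixed $\delta>0$.

There is $\delta'>0$ such that, for large $k$, each set
$T_j=\{t\in T\setminus\{0\}:-\log(t/R_k)\in U_j\}$ has at least
$\delta'R_k$ elements. Choose $t_j\in T_j$ minimizing $\|C\e^{-tD}x\|$.
Then
\[
R_k\|C\e^{-t_jD}x\|^2\leq\frac1{\delta'}\sum_{t\in T_j}\|C\e^{-tD}x\|^2.
\]
Proposition~\ref{prop:local}, applied to $(R_kD,R_k^{1/2}C)$ and
$s_j=t_j/R_k$, gives \eqref{eq:scaleR} with $K=K_\delta/\delta'$. For large
$k$ this is a contradiction, and the claim is proved.

Sum \eqref{eq:scaleR} over all large $R$ of the form $\e^{p\ell/4}$,
$p\in\N$. The intervals $J/R$ cover some interval $(0,h_0]$ with
$h_0\leq1$, and the time windows have bounded overlap. Moreover,
$\varepsilon\sum_R\min\{Rh,(Rh)^{-1}\}\leq1/2$. Since $D$ is injective,
there is $K'$ such that
\begin{equation}\label{eq:global}
\|x\|^2\leq K'\sum_{t\in T}\|C\e^{-tD}x\|^2
\end{equation}
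for every $\kappa$-pair with $\|D\|\leq h_0$.

Finally, let $(A,C)$ satisfy \eqref{eq:integer}, normalized so that
$a=1/\kappa$ and $b=1$. Restrict $A$ and $C$ to $E_rH$, and let $S_r$ be
the compression of the integer Gramian. By Proposition~\ref{prop:wu}(i),
$D=-\log A$ is bounded, positive, and injective on $E_rH$. The operator
$G=\int_0^1A^sS_rA^s\dd s$ satisfies
\[
DG+GD=S_r-AS_rA=C^*C,\qquad r^2\kappa^{-1}I\leq G\leq I.
\]
Linear counting gives
$c_T=\sup_{0<h\leq1}2h\sum_{t\in T}\e^{-2th}<\infty$. Put
$\zeta=1/(2K'c_T)$, and choose $r<1$ so close to $1$ that
$-\log r\leq h_0$ and $r^2+\zeta\kappa\geq1+\zeta$. Then
$\widetilde S=(G+\zeta I)/(1+\zeta)$ lies between $\kappa^{-1}I$ and $I$.
It solves \eqref{eq:lyap} for the observation operator
\[
\widetilde Cx=(1+\zeta)^{-1/2}\bigl(Cx,(2\zeta D)^{1/2}x\bigr).
\]
Applying \eqref{eq:global} to $(D,\widetilde C)$ yields
\[
\|x\|^2\leq K'\sum_{t\in T}\|CA^tx\|^2+\tfrac12\|x\|^2,\qquad x\in E_rH.
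\]
Since $\dlog(T)>0$, we have $N_T(R)\asymp R$, and
Proposition~\ref{prop:wu}(iii) completes the proof.
\end{proof}

\section{Counterexamples below the critical density}

A two dimensional system with decay rates in ratio $q>\e^\ell$ can have
condition number below $\kappa$ and an output that vanishes at a prescribed
time. Many such systems can be chained if their amplitudes change rapidly
from one to the next. To keep the amplitudes bounded, we interrupt the
chain periodically by a block that hides the slower modes from all earlier
samples. These interruptions take up an arbitrarily small proportion of
logarithmic time.

\begin{theorem}\label{thm:sharp}
Let $\kappa>1$ and $0<d<d_*(\kappa)$. There is an admissible set $T$ with
$\dlog(T)=d$ and $T\notin\U_\kappa$.
\end{theorem}

\begin{proof}
Let $\ell=1/d_*(\kappa)$, choose $\e^\ell<q<\rho<\e^{1/d}$, and put
\[
\vartheta=\frac{1-d\log\rho}2\in(0,\tfrac12),\qquad
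\beta=\frac{\log q}{q-1},\qquad \chi=\frac{2\sqrt q}{1+q}.
\]
Then $(1+\chi)/(1-\chi)=\coth^2(\frac14\log q)<\kappa$. Fix
$0<\varepsilon<\sqrt{1-\chi}$ so small that
$a=(\sqrt{1-\chi}-\varepsilon)^2$ and $b=(\sqrt{1+\chi}+\varepsilon)^2$
satisfy $b/a\leq\kappa$. We shall choose first a large $\sigma\geq1$ and
then a large integer $k$. Put $m=\lceil\sigma/\vartheta\rceil$ and
$R=\e^{k/d}$.

\emph{Step 1: a block diagonal system.} We write observation operators in
the form $C=QD^{1/2}$. If $D=\diag(h_i)$ and $Q$ is a row with entries
$\pm\sqrt2$, the continuous Gramian has entries
$\pm2\sqrt{h_ih_j}/(h_i+h_j)$. We use two kinds of blocks.

A \emph{pair block} has $D=\diag(h,qh)$ and $Q=\sqrt2(1,-1)$. Its Gramian
has eigenvalues $1\pm\chi$, and $Q$ annihilates $(1,1)$.

The \emph{moment block} has $D_0=\diag(1,\Theta,\ldots,\Theta^m)$ and
$Q=\sqrt2(1,\ldots,1)$. We take $\Theta>1$ so large that its Gramian has
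spectrum in $[1-\chi,1+\chi]$. Choose $\zeta\neq0$ with $QD_0^i\zeta=0$ for
$0\leq i<m$. Vandermonde determinants do not vanish, so no coordinate of
$\zeta$ is zero. The polynomials of degree less than $m$ therefore have a
basis $\pi_1,\ldots,\pi_m$ such that the vectors $\pi_i(D_0)\zeta$ are
orthonormal.

For $1\leq j\leq k$ let $h_j=R^{-\vartheta}\rho^{-j}$. Then
$R^{\vartheta-1}\leq h_j<qh_j\leq R^{-\vartheta}$. One \emph{period}
consists of the moment block and $k$ pair blocks:
\[
D^\circ=D_0\oplus\bigoplus_{j=1}^k\diag(h_j,qh_j),\qquad
z^\circ=\zeta\oplus\bigoplus_{j=1}^k\bigl(h_j^\sigma,(qh_j)^\sigma\bigr).
\]
For $N\geq1$ set
\[
D=\bigoplus_{p=1}^NR^pD^\circ,\qquad
z=\bigoplus_{p=1}^NR^{p/2}z^\circ,\qquad x=D^{-1/2}z.
\]
Let $Q_0$ be the direct sum of the rows of all blocks. The continuous
Gramian of $(D,Q_0D^{1/2})$ has spectrum in $[1-\chi,1+\chi]$. Define
\[
s_{p,j}=\frac{\sigma\beta}{R^ph_j},\qquad
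\Lambda=\{s_{p,j}:p\in\mathbb Z,\ 1\leq j\leq k\}.
\]
The set $\log\Lambda$ has period $k/d$, with exactly $k$ points in each
period.

\emph{Step 2: the vectors to be annihilated.} Let $z_{\leq p}$ be the part
of $z$ in the first $p$ periods, with $z_{\leq0}=0$. For $1\leq p\leq N$,
$1\leq i\leq m$, and $1\leq j\leq k$, put
\begin{align*}
u_{p,i}&=R^{-p/2}\pi_i(R^{-p}D)z_{\leq p},\\
v_{p,j}&=R^{-p/2}h_j^{-\sigma}\e^{\sigma\beta}
\Bigl(\e^{-s_{p,j}D}z-\sum_{l<m}\frac{(-s_{p,j}D)^l}{l!}z_{\leq p-1}\Bigr).
\end{align*}
Let $V$ be the matrix with these columns and let $\mathcal M$ be its
range. Then $\e^{-s_{p,j}D}z\in\mathcal M$ for $1\leq p\leq N$. Define
$V_0$ by replacing $u_{p,i}$ with $\pi_i(D_0)\zeta$, placed in the moment
block of period $p$, and $v_{p,j}$ with $(1,1)$, placed in the $j$th pair
block of period $p$. Then $Q_0V_0=0$ and $\|V_0c\|\geq\|c\|$ for all $c$.
Write $V-V_0=V_1+V_2$, where $V_1$ collects the entries of each column
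$v_{p,j}$ that lie in the pair blocks of the same period $p$.

The entry of $v_{p,j}$ at such a coordinate, with eigenvalue $R^ph_j\e^u$,
is $\e^{\sigma\varphi(u)}$, where $\varphi(u)=u-\beta\e^u+\beta$. The
function $\varphi$ is strictly concave and vanishes at $0$ and $\log q$.
The entries in the $j$th pair block are thus equal to $1$. In the $j'$th
pair block, $u$ is at distance at least $|j-j'|\log(\rho/q)$ from
$[0,\log q]$. The entries there are at most $\e^{-c\sigma|j-j'|}$, with
$c=c(q,\rho)>0$. Schur's test gives
\begin{equation}\label{eq:V1}
\|V_1\|\leq4\sum_{i\geq1}\e^{-c\sigma i}.
\end{equation}

We next bound the part of a column of $V_2$, with first index $p$, that
lies in period $p'$. Implied constants may now depend on everything except
$k$ and $N$. Note that $\|z^\circ\|\lesssim1$, that
$h_j^{-\sigma}\leq R^\sigma$, and that
$\sigma\beta R^{\vartheta-p}\leq s_{p,j}\leq\sigma\beta R^{1-\vartheta-p}$.
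\begin{itemize}[leftmargin=*]
\item For $u_{p,i}$, the norm of this part is $0$ if $p'>p$, is
$O(R^{-\vartheta\sigma})$ if $p'=p$, and is $O(R^{(p'-p)/2})$ if $p'<p$.
\item For $v_{p,j}$ and $p'<p$, every eigenvalue $h$ in period $p'$
satisfies $s_{p,j}h\lesssim R^{-\vartheta}$. Taylor's formula bounds the
norm by $O(R^{\sigma-\vartheta m}R^{(p'-p)/2})=O(R^{(p'-p)/2})$.
\item For $v_{p,j}$ and $p'=p$, only the moment block occurs. The norm is
$O\bigl(R^\sigma\exp(-\sigma\beta R^\vartheta)\bigr)$.
\item For $v_{p,j}$ and $p'=p+l$ with $l\geq1$, we have
$s_{p,j}h\geq\sigma\beta R^{l-1+2\vartheta}
\geq\sigma\beta R^{2\vartheta l}$. The norm is
$O\bigl(R^{\sigma+l/2}\exp(-\sigma\beta R^{2\vartheta l})\bigr)$.
\end{itemize}
For large $k$, all these quantities are $O(R^{-\vartheta/2}2^{-|p-p'|})$.
There are $m+k$ columns for each $p$, so the block Schur test gives
\begin{equation}\label{eq:V2}
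\|V_2\|\lesssim\sqrt{m+k}\,\e^{-\vartheta k/(2d)}.
\end{equation}

On the pair blocks $Q_0$ has norm $2$, and altogether it has norm
$\sqrt{2(m+1)}$. By \eqref{eq:V1} and \eqref{eq:V2}, we can choose first
$\sigma$ and then $k$ so that, for every $N$,
\[
\|V-V_0\|\leq\tfrac12,\qquad
\|Q_0V\|\leq2\|V_1\|+\sqrt{2(m+1)}\,\|V_2\|\leq\tfrac\varepsilon2.
\]
If $P$ is the orthogonal projection onto $\mathcal M$, it follows that
$\|Q_0P\|\leq\varepsilon$.

\emph{Step 3: the perturbed system.} Put $C=Q_0(I-P)D^{1/2}$. For every
vector $y$,
\[
\int_0^\infty\|Q_0PD^{1/2}\e^{-tD}y\|^2\dd t
\leq\frac{\varepsilon^2}2\|y\|^2.
\]
By the triangle inequality in $L^2$, the continuous Gramian of $(D,C)$ has
spectrum in $(a,b)$. Moreover,
\[
C\e^{-s_{p,j}D}x=Q_0(I-P)\e^{-s_{p,j}D}z=0,\qquad 1\leq p\leq N.
\]
From now on constants may also depend on $k$. The vector $x$ consists of
$N$ copies of one nonzero vector, so $\|x\|^2\asymp N$. If $s=s_{p,j}$ and
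$h$ is an eigenvalue in period $p'$, then $sh\asymp R^{p'-p}$, and hence
$sh\,\e^{-2sh}\lesssim R^{-|p-p'|}$. For
$\nu=\sum_{s\in\Lambda}s\,\delta_s$ we obtain
\begin{equation}\label{eq:smallenergy}
\int\|C\e^{-tD}x\|^2\dd\nu(t)
\lesssim\sum_{p\notin[1,N]}\ \sum_{p'=1}^NR^{-|p-p'|}
\lesssim1\lesssim\frac{\|x\|^2}N.
\end{equation}

\emph{Step 4: the time set.} Let
\[
T=\{0\}\cup\{s+i/s^2:\ s\in\Lambda,\ s\geq1,\ i\in\N,\ i<s\}.
\]
The cluster at $s$ has $\lceil s\rceil$ points and diameter at most $1/s$.
Thus $T$ is admissible, and $\nu$ is its scaling limit along the powers of
$R$. Lemma~\ref{lem:transfer} and \eqref{eq:smallenergy}, with
$N\to\infty$, give $T\notin\U_\kappa$.

Using the clusters as intervals shows that $T$ is $(ik,(i+1)k/d)$-thick for
every $i\geq1$. Hence $\dlog(T)\geq d$. If $T$ is $(n,L)$-thick, then every
closed interval of length $L$ contains at least $n$ points of
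$\log\Lambda$, by Lemma~\ref{lem:limits}(i). Averaging over one period
gives $n\leq dL$. Therefore $\dlog(T)=d$.
\end{proof}

Theorems~\ref{thm:sufficient} and~\ref{thm:sharp} together prove
\eqref{eq:main}.

\section{Universal time sets and operator orbit frames}

We finish with the limit $\kappa\to\infty$ and with the matrix and frame
forms of \eqref{eq:main}. The necessity part of the first corollary is a
dimension count of Landau type. It uses the geometric spectra that also
give the lower bounds in \cite{WuWeighted}.

\begin{corollary}\label{cor:universal}
A locally finite set $T\subset[0,\infty)$ is universal if and only if
$0\in T$, $N_T(R)=O(R)$, and $\dlog(T)=\infty$.
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm:sufficient}. By
Proposition~\ref{prop:wu}(iv), it remains to show that an admissible set
with $d=\dlog(T)<\infty$ is not universal.

Put $q=\e^{1/(d+1)}$. The matrix
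$[\sech((i-j)(\log q)/2)]_{i,j\in\mathbb Z}$ has a continuous symbol, which
is strictly positive by Poisson summation, as in \cite[Lemma~3.5]{Wu}. Its
finite principal submatrices therefore have spectrum in one interval
$(a,b)$ with $0<a<b<\infty$.

Let $L$ be large. By Lemma~\ref{lem:limits}(ii), some scaling limit $\nu$
has at most $dL$ support points in $(1,\e^L)$. Let $h_i$ run through the
integer powers of $q$ in $[L\e^{-L},1/L]$. There are more than $dL$ of
them. Put $D=\diag(h_i)$ and let $C$ be the row $(\sqrt{2h_i})_i$. The
continuous Gramian is one of the submatrices above. By counting
dimensions, we find a unit vector $x$ such that $C\e^{-tD}x=0$ on
$\supp\nu\cap(1,\e^L)$. Since
$|C\e^{-tD}x|^2\leq\sum_i2h_i\e^{-2th_i}$ and $\nu([0,u])\leq K_Tu$,
\[
\int|C\e^{-tD}x|^2\dd\nu(t)
\leq K_T\sum_i\Bigl(2h_i+(1+2h_i\e^L)\exp(-2h_i\e^L)\Bigr).
\]
The right side tends to zero as $L\to\infty$. Lemma~\ref{lem:transfer}
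gives $T\notin\U_{b/a}$.
\end{proof}

If an admissible set has a subset of positive natural density, its scaling
limits have full support, and $\dlog(T)=\infty$ by
Lemma~\ref{lem:limits}(ii). This recovers the natural density criteria of
\cite[Section~4]{Wu}. The clustered counterexample of
\cite[Theorem~3.6]{Wu} has $\dlog(T)=1/\log16$. Since
$\coth^2(\log2)=25/9$, Theorem~\ref{thm:sufficient} shows that it
nevertheless preserves every system with $b/a\leq25/9$.

\begin{corollary}\label{cor:frames}
Let $0<a<b$, and let $T$ be admissible with $\dlog(T)\geq d_*(b/a)$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item There are $0<\alpha\leq\beta<\infty$, depending only on $T,a,b$, such
that
\[
\alpha I\leq
\Bigl[(1-\lambda_i\lambda_j)S_{ij}
\sum_{t\in T}(\lambda_i\lambda_j)^t\Bigr]_{i,j=1}^m\leq\beta I
\]
whenever $m\geq1$, $\lambda\in[0,1)^m$, $aI\leq S\leq bI$, and
$[(1-\lambda_i\lambda_j)S_{ij}]\geq0$.
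\item If $A$ is bounded and positive, $(f_i)$ is a finite or countable
family, and $\{A^nf_i\}_{n\in\N,\,i}$ is a frame with bounds $a,b$, then
$\{A^tf_i\}_{t\in T,\,i}$ is a frame.
\end{enumerate}
For every $0<d<d_*(b/a)$, both assertions fail for some admissible $T$ with
$\dlog(T)=d$.
\end{corollary}

\begin{proof}
In (i), take $A=\diag(\lambda_i)$ and $C=(S-ASA)^{1/2}$. The integer
Gramian is $S$, and the displayed matrix is the Gramian at $T$. If uniform
bounds did not exist, a direct sum of such systems would contradict
Theorem~\ref{thm:sufficient}. For (ii), apply that theorem to
$Cx=(\langle x,f_i\rangle)_i$.

The system obtained in Theorem~\ref{thm:sharp} is a direct sum of finite
dimensional diagonal systems. After rescaling $C$, its summands violate
(i). Taking $f_i=C^*e_i$ for an orthonormal basis $(e_i)$ of its output
space violates (ii).
\end{proof}

Two questions are left open. We have not described which sets of density
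below $d_*(\kappa)$ belong to $\U_\kappa$. Also, the counterexamples of
Section~5 use infinitely many generating vectors, and we have not
determined the sufficient density when the number of generators is bounded
in advance.

\begin{thebibliography}{99}

\bibitem{ACMT}
A. Aldroubi, C. Cabrelli, U. Molter, and S. Tang,
Dynamical sampling,
\emph{Appl. Comput. Harmon. Anal.} 42 (2017), 378--401.

\bibitem{Beurling}
A. Beurling,
\emph{The Collected Works of Arne Beurling, Vol.~2: Harmonic Analysis},
Birkh\"auser, Boston, 1989.

\bibitem{CHPS}
O. Christensen, M. Hasannasab, F. M. Philipp, and D. Stoeva,
The mystery of Carleson frames,
\emph{Appl. Comput. Harmon. Anal.} 72 (2024).

\bibitem{FKG}
C. M. Fortuin, P. W. Kasteleyn, and J. Ginibre,
Correlation inequalities on some partially ordered sets,
\emph{Comm. Math. Phys.} 22 (1971), 89--103.

\bibitem{HC}
Harish-Chandra,
Differential operators on a semisimple Lie algebra,
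\emph{Amer. J. Math.} 79 (1957), 87--120.

\bibitem{IZ}
C. Itzykson and J.-B. Zuber,
The planar approximation. II,
\emph{J. Math. Phys.} 21 (1980), 411--421.

\bibitem{KR}
S. Karlin and Y. Rinott,
Classes of orderings of measures and related correlation inequalities.
I. Multivariate totally positive distributions,
\emph{J. Multivariate Anal.} 10 (1980), 467--498.

\bibitem{KT}
A. Khare and T. Tao,
On the sign patterns of entrywise positivity preservers in fixed dimension,
arXiv:1708.05197.

\bibitem{KM}
I. Krishtal and B. Miller,
Block diagonal Carleson frames,
arXiv:2607.18491.

\bibitem{KW}
I. A. Krishtal and J. Wu,
Totally positive interpolation and critical sampling of positive operator
orbits,
arXiv:2611.20122.

\bibitem{Landau}
H. J. Landau,
Necessary density conditions for sampling and interpolation of certain
entire functions,
\emph{Acta Math.} 117 (1967), 37--52.

\bibitem{Oussa}
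V. Oussa,
What time reveals. Open problems in dynamical sampling posed by Akram
Aldroubi,
arXiv:2612.42389.

\bibitem{RW}
D. L. Russell and G. Weiss,
A general necessary condition for exact observability,
\emph{SIAM J. Control Optim.} 32 (1994), 1--23.

\bibitem{Wu}
J. Wu,
Density and spectral criteria for universal nonuniform sampling of positive
operator orbits,
arXiv:2609.06525.

\bibitem{WuWeighted}
J. Wu,
Universal weighted sampling of positive and normal operator orbits,
arXiv:2610.11888.

\end{thebibliography}

\end{document}
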